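\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bfseries A Direct Proof of the Volume Formula for\\ Regular and Orthocentric Hyperbolic Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
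We prove the Kabluchko--Schange formula for the volume of a hyperbolic or spherical orthocentric simplex by evaluating one Gaussian integral in two ways. The curvature stays real and fixed throughout, and ideal vertices are allowed.
\end{abstract}

\section{Introduction and main result}

\subsection{Introduction}

We represent $d$-dimensional hyperbolic space of curvature $-1$ by the Klein model, that is, by the open unit ball of $\R^d$ with volume element $(1-\|y\|^2)^{-(d+1)/2}\dd y$. Hyperbolic simplices are then Euclidean simplices in the closed ball. Write $\Delta_\ell^d$ for the regular simplex with hyperbolic side length $\ell$, and $\Delta_\infty^d$ for the ideal regular simplex, which is a Euclidean regular simplex inscribed in the unit sphere.

By a theorem of Haagerup and Munkholm~\cite{HM}, no hyperbolic $d$-simplex has larger volume than $\Delta^d_\infty$. Milnor~\cite[\S 4]{Milnor} expanded this volume in a series. One-dimensional integral representations were found by Rogers~\cite[Section~4]{Rogers} and by Vershik and Sporyshev~\cite[Lemma~4]{VS} for regular spherical simplices, and by Marshall~\cite{Marshall} for regular hyperbolic cubes. For regular hyperbolic simplices of any dimension, such a representation is due to Kabluchko and Schange~\cite{KS}. The purpose of this note is to give a short proof of their result.

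\subsection{Volumes of regular hyperbolic simplices}

The formula involves the entire function
$$
\Phi(z):=\frac12+\frac1{\sqrt{2\pi}}\int_0^z \eee^{-t^2/2}\dd t,\qquad z\in\CC,
$$
which satisfies $\Phi(z)+\Phi(-z)=1$. It also involves improper integrals along rays: for $\eta\in\CC\setminus\{0\}$, the symbol $\int_0^{\eta\infty}f(x)\dd x$ stands for $\lim_{B\to+\infty}\eta\int_0^B f(\eta x)\dd x$. Multiplying $\eta$ by a positive number does not affect this limit.

\begin{theorem}[Regular hyperbolic simplices; {\cite[Theorem~1.1]{KS}}]\label{theo:regular}
Let $d\geq2$ and $0<\ell\leq\infty$. Put $\lambda=\cosh\ell/(1+d\cosh\ell)$ if $\ell<\infty$, and $\lambda=1/d$ if $\ell=\infty$. Then the hyperbolic volume of $\Delta_\ell^d$ equals
$$
\frac{\sqrt2\,\pi^{d/2}}{\ii^d\,\Gamma(\frac{d+1}2)}\int_0^{(1-\ii)\infty}\Bigl(\Phi^{d+1}(\ii\sqrt\lambda\,x)+\Phi^{d+1}(-\ii\sqrt\lambda\,x)\Bigr)\eee^{-x^2/2}\dd x .
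$$
\end{theorem}

The main theorem of~\cite{KS}, recalled below as Theorem~\ref{theo:main}, extends this to orthocentric simplices and to both signs of the curvature $\kappa$. Its proof in~\cite{KS} starts from large positive $\kappa$, where a dual cone turns the volume into a Gaussian probability. Both sides are then continued to complex $\kappa$. For the integral, this takes two integrations by parts, a construction in each half-plane, and a rotation of contours to join the two pieces. The hyperbolic formula is obtained as a boundary value, and ideal vertices are reached by a further limit.

Two later papers give other approaches to parts of the problem. For even $d$, Kabluchko and Schange~\cite[Theorem~4.3]{KS26} derive a one-dimensional integral for the volume from angle formulas and the Poincar\'e relation. Schange~\cite[Section~3]{Schange} computes solid angles by the Hubbard--Stratonovich identity and Fubini's theorem. This requires a positive definite Gram matrix, so it applies to spherical simplices but not to hyperbolic ones.

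Our proof keeps $\kappa$ fixed and computes the integral directly, after inserting a damping factor $\eee^{-\eps x^2/2}$. The method belongs to a known circle of ideas. Volumes are written as Gaussian integrals over cones in~\cite{Aomoto}, for example. The use of one extra Gaussian variable to separate the coordinates goes back at least to~\cite{Rogers}, where it is attributed to Daniels, and the computation closest to ours is that of~\cite{Schange}. Damping is the usual way of handling Fresnel integrals. What we add is a choice of direction in the integral defining $\Phi$ which makes Fubini's theorem applicable for \emph{every} real $\kappa$ and \emph{every} $\eps>0$; see Proposition~\ref{prop:damped}. This removes the need for dual cones and for the continuation in $\kappa$.

\section{Notation and standard facts}

\paragraph{Basic notation.}
The convex hull of $v_0,\ldots,v_d$ is denoted by $[v_0,\ldots,v_d]$, and $\omega_{d+1}:=2\pi^{(d+1)/2}/\Gamma(\frac{d+1}2)$. Arguments of complex numbers lie in $(-\pi,\pi]$ and square roots are principal, so that $\sqrt{-r}=\ii\sqrt r$ for $r\geq0$. For an integer $k$, we write $z^{k/2}:=(\sqrt z)^k$.

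\paragraph{Klein model.}
The model of curvature $\kappa\in\R$ is the set $\BB^d(\kappa):=\{y\in\R^d:1+\kappa\|y\|^2>0\}$, with closure $\bar\BB^d(\kappa)$. A simplex $Q\subseteq\bar\BB^d(\kappa)$ has volume
$$
\Vol_{d,\kappa}(Q)=\int_Q\frac{\dd y}{(1+\kappa\|y\|^2)^{(d+1)/2}}.
$$
For $\kappa=-1$, the distance $\ell$ between $v$ and $v'$ is given by $\cosh\ell=(1-\langle v,v'\rangle)/\sqrt{(1-\|v\|^2)(1-\|v'\|^2)}$. See~\cite{Ratcliffe} for this background.

\paragraph{Gaussian integrals.}
Let $|\arg\zeta|<\pi/4$. Euler's integral~\cite[Equation~5.9.1]{DLMF} states that
\begin{equation}\label{eq:gamma}
\int_0^\infty\rho^n\eee^{-\zeta^2\rho^2/2}\dd\rho=\frac{2^{(n-1)/2}\,\Gamma(\frac{n+1}2)}{\zeta^{n+1}}=\frac{(2\pi)^{(n+1)/2}}{\omega_{n+1}\,\zeta^{n+1}},\qquad n=0,1,\ldots.
\end{equation}
Moreover, for all $u\in\CC$,
\begin{equation}\label{eq:Phi}
\Phi(u)=\frac{\zeta}{\sqrt{2\pi}}\int_0^\infty\eee^{-(\zeta t-u)^2/2}\dd t .
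\end{equation}
Indeed, both sides equal $1/2$ at $u=0$, and both have derivative $\eee^{-u^2/2}/\sqrt{2\pi}$, because $\partial_u=-\zeta^{-1}\partial_t$ on the integrand. Adding~\eqref{eq:Phi} for $u$ and $-u$ gives
\begin{equation}\label{eq:gauss}
\int_\R\eee^{-(\zeta t-u)^2/2}\dd t=\frac{\sqrt{2\pi}}{\zeta}.
\end{equation}

\section{Main result}

\subsection{The setting: Orthocentric simplices}\label{subsec:setting}

\begin{definition}[{\cite[Definition~3.1]{KS}}]
Given $\tau_0,\ldots,\tau_d>0$, write $s=\tau_0^2+\ldots+\tau_d^2$. Vectors $v_0,\ldots,v_d\in\R^d$ are in \emph{orthocentric position} with these parameters if
\begin{equation}\label{eq:gram}
\langle v_j,v_k\rangle=\frac{\delta_{jk}}{\tau_j^2}-\frac1s,\qquad 0\leq j,k\leq d.
\end{equation}
\end{definition}

We use the realization of such vectors from~\cite[Example~3.3]{KS}. Let $e_0,\ldots,e_d$ be the standard basis of $\R^{d+1}$ and put
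$$
\mu_j:=\tau_j/s,\qquad H:=(\mu_0,\ldots,\mu_d)\in\R^{d+1}.
$$
Since $\langle e_j/\tau_j,H\rangle=1/s=\|H\|^2$, the vectors $e_j/\tau_j-H$ lie in the $d$-dimensional space $H^\perp$ and satisfy~\eqref{eq:gram}. A family of vectors is determined by its Gram matrix up to a linear isometry, and linear isometries preserve $\Vol_{d,\kappa}$. For $Q=[v_0,\ldots,v_d]$ we may therefore assume that
\begin{equation}\label{eq:model}
Q\subseteq H^\perp,\qquad H+Q=[e_0/\tau_0,\ldots,e_d/\tau_d].
\end{equation}

It is classical that hyperbolic simplices of dimension $d\geq2$ have finite volume, even if some vertices are ideal. Here is a short proof in our setting.

\begin{lemma}\label{lem:finite}
If $d\geq2$ and $Q=[v_0,\ldots,v_d]\subseteq\bar\BB^d(\kappa)$, with $v_0,\ldots,v_d$ as in~\eqref{eq:gram}, then $\Vol_{d,\kappa}(Q)<\infty$.
\end{lemma}

\begin{proof}
Only $\kappa<0$ needs an argument. In this case $1+\kappa\langle v_j,v_k\rangle$ is nonnegative for $j=k$ and exceeds $1$ for $j\neq k$. Hence a point $y\in Q$ with barycentric coordinates $p_0,\ldots,p_d$ satisfies
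$$
1+\kappa\|y\|^2=\sum_{j,k}p_jp_k\bigl(1+\kappa\langle v_j,v_k\rangle\bigr)\geq1-\sum_jp_j^2\geq\min_j\,(1-p_j).
$$
Each function $(1-p_j)^{-(d+1)/2}$ is integrable over $Q$, since the slice $\{1-p_j=r\}$ has $(d-1)$-volume proportional to $r^{d-1}$ and $\int_0^1r^{(d-3)/2}\dd r<\infty$.
\end{proof}

\subsection{Statement of the main result}

\begin{theorem}[Orthocentric simplices; {\cite[Theorem~3.6]{KS}}]\label{theo:main}
Let $d\geq2$, let $v_0,\ldots,v_d\in\R^d$ be in orthocentric position with parameters $\tau_0,\ldots,\tau_d>0$, and let $Q=[v_0,\ldots,v_d]$. For every real $\kappa\neq0$ with $Q\subseteq\bar\BB^d(\kappa)$, the following improper integral converges, and
\begin{equation}\label{eq:main}
\Vol_{d,\kappa}(Q)=\frac{\omega_{d+1}}{\sqrt\kappa^{\,d}\sqrt{2\pi}}\int_0^{(1-\ii)\infty}\Biggl(\prod_{j=0}^d\Phi\Bigl(\frac{\tau_j}s\sqrt{\kappa-s}\,x\Bigr)+\prod_{j=0}^d\Phi\Bigl(-\frac{\tau_j}s\sqrt{\kappa-s}\,x\Bigr)\Biggr)\eee^{-x^2/2}\dd x .
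\end{equation}
The same holds with $1+\ii$ in place of $1-\ii$, provided that $\sqrt{-r}$ is read as $-\ii\sqrt r$ for $r\geq0$.
\end{theorem}

\begin{proof}[Derivation of Theorem~\ref{theo:regular}]
Take $\kappa=-1$ and equal parameters $\tau_j$. Then $Q$ is regular, $\|v_j\|^2=d/s$, and $\frac{\tau_j}s\sqrt{\kappa-s}=\ii\sqrt\lambda$ with $\lambda=\frac{s+1}{(d+1)s}$. For $s=d$ the simplex is ideal and $\lambda=1/d$. For $s>d$ its side length satisfies $\cosh\ell=\frac{s+1}{s-d}$. Thus every $\ell\in(0,\infty)$ occurs, and $\lambda=\cosh\ell/(1+d\cosh\ell)$.
\end{proof}

\section{Proof of the main result}

\subsection{Outline of the proof}

Fix $Q$ and $\kappa$ as in Theorem~\ref{theo:main}, and put
$$
\eta:=\eee^{-\ii\pi/4},\qquad a:=\eta\sqrt{\kappa-s},\qquad G(u):=\prod_{j=0}^d\Phi(\mu_ju),\qquad h(x):=\bigl(G(ax)+G(-ax)\bigr)\eee^{\ii x^2/2}.
$$
Note that $a^2=\ii(s-\kappa)$ and $\Re a=|a|/\sqrt2\geq0$. The integral in~\eqref{eq:main} is $\eta\int_0^\infty h(x)\dd x$, so we have to show that
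\begin{equation}\label{eq:goal}
\frac{\omega_{d+1}}{\sqrt{2\pi}}\int_0^\infty h(x)\dd x=\eta^{-1}\sqrt\kappa^{\,d}\,\Vol_{d,\kappa}(Q).
\end{equation}
There are three steps.
\begin{enumerate}[itemsep=0pt,label=(\arabic*)]
\item Evaluate $\int_0^\infty h(x)\eee^{-\eps x^2/2}\dd x$ as an integral over $Q$ (Section~\ref{subsec:damped}).
\item Check that $\int_0^\infty h(x)\dd x$ converges (Section~\ref{subsec:convergence}).
\item Let $\eps\downarrow0$ (Section~\ref{subsec:end}).
\end{enumerate}

\subsection{The damped integral}\label{subsec:damped}

\begin{proposition}\label{prop:damped}
For $\eps>0$, put $b:=\eps-\ii$ and $m:=sb+a^2=s\eps-\ii\kappa$. Then
\begin{equation}\label{eq:damped}
\frac{\omega_{d+1}}{\sqrt{2\pi}}\int_0^\infty h(x)\eee^{-\eps x^2/2}\dd x=m^{d/2}\int_Q\frac{\dd y}{(b+m\|y\|^2)^{(d+1)/2}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha:=\Re a$, choose $\delta>0$ with $\alpha\delta<s\eps$, and set
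$$
\zeta:=a+\delta .
$$
Since $\Re\zeta>0$ and $\Re(\zeta^2)=2\alpha\delta+\delta^2>0$, we have $|\arg\zeta|<\pi/4$.

\medskip\noindent
\emph{Step 1: A triple integral.}
Applying~\eqref{eq:Phi} to each factor of $G$ gives
$$
G(ax)=\frac{\zeta^{d+1}}{(2\pi)^{(d+1)/2}}\int_{[0,\infty)^{d+1}}\exp\Bigl(-\frac12\sum_{j=0}^d(\zeta t_j-ax\mu_j)^2\Bigr)\dd t,\qquad x\in\R.
$$
By~\eqref{eq:model}, the orthant is the cone over $H+Q$. Substitute $t=\rho(H+y)$ with $\rho>0$ and $y\in Q$. As $y\perp H$ and $\|H\|^2=1/s$, we have $\mathrm{d}t=s^{-1/2}\rho^d\dd\rho\dd y$, and the sum in the exponent becomes $\zeta^2\rho^2\|y\|^2+(\zeta\rho-ax)^2/s$. Therefore
\begin{equation}\label{eq:triple}
\int_\R G(ax)\eee^{-bx^2/2}\dd x=\frac{\zeta^{d+1}}{(2\pi)^{(d+1)/2}\sqrt s}\int_\R\int_Q\int_0^\infty\rho^d\,\eee^{-\zeta^2\rho^2\|y\|^2/2}\,\eee^{-q(\rho,x)/2}\dd\rho\dd y\dd x,
\end{equation}
where $q(\rho,x):=(\zeta\rho-ax)^2/s+bx^2$. Using $\Re(a^2)=0$ and $\Re(a\zeta)=\alpha\delta$, we find
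$$
s\Re q(\rho,x)=\alpha\delta(\rho-x)^2+(\alpha\delta+\delta^2)\rho^2+(s\eps-\alpha\delta)x^2 .
$$
This form is positive definite. The integrand in~\eqref{eq:triple} is thus bounded in modulus by $\rho^d\eee^{-c(\rho^2+x^2)}$ for some $c>0$, and we may integrate in any order. Folding the real line at $0$ shows that the left-hand side of~\eqref{eq:triple} equals $\int_0^\infty h(x)\eee^{-\eps x^2/2}\dd x$.

\medskip\noindent
\emph{Step 2: Integration over $x$ and $\rho$.}
Both $m$ and $b+m\|y\|^2$ have positive real part. Completing the square gives
$$
q(\rho,x)=\frac ms\Bigl(x-\frac{a\zeta\rho}m\Bigr)^2+\frac bm\,\zeta^2\rho^2 .
$$
By~\eqref{eq:gauss}, integration over $x$ turns the integrand in~\eqref{eq:triple} into
$$
\frac{\sqrt{2\pi s}}{\sqrt m}\,\rho^d\,\eee^{-w^2\rho^2/2},\qquad\text{where}\quad w:=\frac{\zeta\sqrt{b+m\|y\|^2}}{\sqrt m}.
$$
The bound in Step~1 shows that this function of $\rho$ is integrable for every $y\in Q$, so $\Re(w^2)>0$. Also $|\arg w|<3\pi/4$, because $\zeta$ and the two square roots have arguments in $(-\pi/4,\pi/4)$. Together, these facts give $|\arg w|<\pi/4$. Hence~\eqref{eq:gamma} applies to the integral over $\rho$, and the right-hand side of~\eqref{eq:triple} equals
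$$
\frac{\sqrt{2\pi}}{\omega_{d+1}\sqrt m}\int_Q\Bigl(\frac\zeta w\Bigr)^{d+1}\dd y .
$$
Since $\zeta/w=\sqrt m/\sqrt{b+m\|y\|^2}$, this proves~\eqref{eq:damped}.
\end{proof}

\subsection{Convergence of the undamped integral}\label{subsec:convergence}

The next lemma uses the leading term of the classical expansion of $\Phi$ (compare~\cite[Equation~7.12.1]{DLMF}) and an inequality which is also needed in~\cite{KS}. We prove both along the way.

\begin{lemma}\label{lem:convergence}
The limit $\lim_{B\to+\infty}\int_0^Bh(x)\dd x$ exists and is finite.
\end{lemma}

\begin{proof}
For real $c\neq0$, the improper integrals
\begin{equation}\label{eq:fresnel}
\int_1^\infty\eee^{\ii cx^2/2}\dd x\qquad\text{and}\qquad\int_1^\infty\eee^{\ii cx^2/2}\,\frac{\mathrm{d}x}x
\end{equation}
converge, by the substitution $r=x^2$ and Dirichlet's test. This settles the case $a=0$, in which $h(x)=2^{-d}\eee^{\ii x^2/2}$. Assume now that $a\neq0$.

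If $\arg u=\pm\pi/4$, then $|\eee^{-u^2/2}|=1$. Formula~\eqref{eq:Phi} with $\zeta=1$ and the bound $|\eee^{-t^2/2}-1|\leq t^2/2$ yield
$$
\Bigl|\sqrt{2\pi}\,\Phi(-u)-\frac{\eee^{-u^2/2}}u\Bigr|=\Bigl|\int_0^\infty\eee^{-ut}\bigl(\eee^{-t^2/2}-1\bigr)\dd t\Bigr|\leq\frac1{(\Re u)^3}.
$$
Apply this with $u=\mu_jax$, and write $\beta_j:=\mu_j^2(s-\kappa)$, so that $u^2=\ii\beta_jx^2$. In particular, $\Phi(-\mu_jax)=O(1/x)$ as $x\to+\infty$, and hence $G(-ax)=O(x^{-2})$. Multiplying out $G(ax)=\prod_j(1-\Phi(-\mu_jax))$, we obtain
$$
h(x)=\eee^{\ii x^2/2}-\sum_{j=0}^d\frac{\eee^{\ii(1-\beta_j)x^2/2}}{\sqrt{2\pi}\,\mu_jax}+O(x^{-2}).
$$
In view of~\eqref{eq:fresnel}, it remains to see that $\beta_j<1$ for all $j$. This is clear if $\kappa>s$. If $\kappa<s$, then all $\beta_j$ are positive, with sum $1-\kappa/s$. For each $k$, the assumption $v_k\in\bar\BB^d(\kappa)$ gives
$$
1-\sum_{j\neq k}\beta_j=\frac\kappa s+\beta_k=\frac{\tau_k^2}s\bigl(1+\kappa\|v_k\|^2\bigr)\geq0 .
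$$
So any $d$ of the positive numbers $\beta_j$ add up to at most $1$. Since $d\geq2$, each of them is smaller than $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}\label{subsec:end}

We let $\eps\downarrow0$ in~\eqref{eq:damped}. On the left-hand side we use Abel's argument. By Lemma~\ref{lem:convergence}, the function $I(x):=\int_0^xh(t)\dd t$ is bounded on $[0,\infty)$ and has a limit at infinity. Integration by parts and dominated convergence give
$$
\int_0^\infty h(x)\eee^{-\eps x^2/2}\dd x=\int_0^\infty I\bigl(\sqrt{2r/\eps}\bigr)\eee^{-r}\dd r\;\longrightarrow\;\int_0^\infty h(x)\dd x .
$$
On the right-hand side we have
$$
m=s\eps-\ii\kappa,\qquad b+m\|y\|^2=\eps(1+s\|y\|^2)-\ii(1+\kappa\|y\|^2).
$$
Thus $\sqrt m\to\eta\sqrt\kappa$ for either sign of $\kappa$, and $\sqrt{b+m\|y\|^2}\to\eta\sqrt{1+\kappa\|y\|^2}$ for $y\in Q$. Moreover, $|b+m\|y\|^2|\geq1+\kappa\|y\|^2$, so Lemma~\ref{lem:finite} allows us to use dominated convergence. The right-hand side of~\eqref{eq:damped} therefore tends to
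$$
(\eta\sqrt\kappa)^d\,\eta^{-(d+1)}\Vol_{d,\kappa}(Q)=\eta^{-1}\sqrt\kappa^{\,d}\,\Vol_{d,\kappa}(Q).
$$
This proves~\eqref{eq:goal}, and with it~\eqref{eq:main}. Since the volume is real and $\overline{\Phi(z)}=\Phi(\bar z)$, complex conjugation of~\eqref{eq:main} gives the version with $1+\ii$ and the opposite square roots. \qed

\begin{thebibliography}{99}

\bibitem{Aomoto}
K.~Aomoto. Analytic structure of Schl\"afli function. \emph{Nagoya Math. J.} 68 (1977), 1--16.

\bibitem{HM}
U.~Haagerup and H.~J.~Munkholm. Simplices of maximal volume in hyperbolic $n$-space. \emph{Acta Math.} 147 (1981), 1--11.

\bibitem{KS}
Z.~Kabluchko and P.~Schange. Volumes of regular hyperbolic simplices. Preprint, arXiv:2508.20450, 2025.

\bibitem{KS26}
Z.~Kabluchko and P.~Schange. Angles and volumes of simplices, boxes, and crosspolytopes in constant curvature. Preprint, arXiv:2609.21571, 2026.

\bibitem{Marshall}
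T.~H.~Marshall. Volume formulae for regular hyperbolic cubes. \emph{Conform. Geom. Dyn.} 2 (1998), 25--28.

\bibitem{Milnor}
J.~Milnor. How to compute volume in hyperbolic space. In \emph{Collected Papers, Vol.~1: Geometry}. Publish or Perish, 1994.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}. \url{https://dlmf.nist.gov}.

\bibitem{Ratcliffe}
J.~G.~Ratcliffe. \emph{Foundations of Hyperbolic Manifolds}. Graduate Texts in Mathematics 149, Springer.

\bibitem{Rogers}
C.~A.~Rogers. The packing of equal spheres. \emph{Proc. London Math. Soc. (3)} 8 (1958), 609--620.

\bibitem{Schange}
P.~Schange. Solid-angle formulas for simplicial cones and random shifted sections of polytopes. Preprint, arXiv:2610.28084, 2026.

\bibitem{VS}
A.~M.~Vershik and P.~V.~Sporyshev. Asymptotic behavior of the number of faces of random polyhedra and the neighborliness problem. \emph{Selecta Math. Soviet.} 11 (1992), 181--201.

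\end{thebibliography}

\end{document}
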